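\documentclass[11pt, letterpaper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Theorem \ref{main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}

\begin{document}
\title[The Tits alternative]{The Tits alternative for simple graded Lie algebras}
\author{Claude}
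\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated simple $\Z$-graded Lie algebra over an algebraically closed field of characteristic zero either has polynomial growth, and so belongs to Mathieu's list, or contains a nonabelian free Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $K$ is algebraically closed and has characteristic zero. By a theorem of Tits \cite{Tits}, a finitely generated linear group is virtually solvable unless it contains a nonabelian free group. The standard examples of simple $\Z$-graded Lie algebras $L=\oplus_n L_n$ display a similar dichotomy. Some have \emph{finite growth}, meaning that $\dim L_n$ is bounded by a polynomial in $|n|$. The others, such as the symmetrizable Kac--Moody algebras of indefinite type, contain nonabelian free Lie algebras \cite[Corollary 9.12]{Kac-book}.

\begin{question}\label{question}
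Does every finitely generated simple $\Z$-graded Lie algebra either have finite growth or contain a nonabelian free Lie algebra?
\end{question}

The first case is completely understood, thanks to Mathieu's proof of a conjecture of Kac.

\begin{theorem}\label{list} \cite{Mathieu-inv}
A simple $\Z$-graded Lie algebra of finite growth is a finite-dimensional simple Lie algebra, a (possibly twisted) loop algebra, a Lie algebra of polynomial vector fields of Cartan type, or $\Der K[t,t^{-1}]$.
\end{theorem}

Question \ref{question} is known to have a positive answer for two further classes: the weakly integrable Lie algebras, by \cite[Theorem 4]{Mathieu-inv}, and those whose root lattice has rank one, by a theorem of Andruskiewitsch and Mathieu \cite[Theorem 5.8]{AM}. To our knowledge, it has remained open in rank $\geq 2$. The grading is essential, since there are finitely generated simple Lie algebras whose growth is neither polynomial nor exponential \cite{Greenfeld}. Moreover, a lower bound on the growth would not suffice, since a finitely generated Lie algebra of exponential growth can be amenable \cite[Theorem 6.1]{Bartholdi}. We answer the question in all ranks.

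\begin{theorem}\label{main}
Let $L$ be a simple $\Z$-graded Lie algebra. Suppose that $L$ is finitely generated or, more generally, that $\ad x$ is not locally nilpotent for some $x\in L_0$. Then either $L$ has finite growth, or two homogeneous elements of the same degree generate a free Lie algebra of rank two.
\end{theorem}

Here, as everywhere in the paper, {\it the components $L_n$ are required to be finite-dimensional}. For these Lie algebras, the growth hypothesis of Theorem \ref{list} can therefore be replaced by the absence of free subalgebras. It can also be replaced by a polynomial identity, by amenability, or by the Ore condition for $U(L)$, see Corollary \ref{equivalences}.

The proof studies the set $P$ of roots $\beta$ such that $[L^\beta,L^{-\beta}]\neq 0$, and it has three cases. If $P$ is finite, then $L$ has finite growth (Section \ref{supports}). If the number of elements of $P$ of a given degree is unbounded, then $L$ contains a free Lie algebra (Sections \ref{contragredient} and \ref{thick}). In the remaining case we prove that $L$ is weakly integrable, provided that its rank is at least two (Section \ref{thin}). We then conclude with the two results quoted above.

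\section{Conventions and Preliminaries}

\subsection{\it Graded Lie algebras and their roots}

A $\Z$-graded Lie algebra $L$ is called \emph{simple} if it is nonabelian and its only graded ideals are $0$ and $L$. A \emph{free pair} in $L$ consists of two elements of the same nonzero degree which generate a free Lie algebra of rank two. If a graded quotient of a graded subalgebra of $L$ has a free pair, then so does $L$.

We use the terminology of \cite[\S 4]{AM} for roots. Fix a Cartan subalgebra $\fh$ of $L_0$. For $\alpha=(\bar\alpha,\deg\alpha)\in\fh^*\times\Z$, let $L^\alpha$ be the generalized eigenspace of $\fh$ in $L_{\deg\alpha}$ with eigenvalue $\bar\alpha$. Thus $L^0=\fh$. The set of \emph{roots} is $\Delta=\{\alpha\mid L^\alpha\neq0\}$. It has finitely many elements of each degree. Let $\Lambda$ be the group generated by $\Delta$. For $\alpha\in\Lambda$ the form $\bar\alpha$ vanishes on $[\fh,\fh]$, and we put
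\[
H_\alpha=[L^\alpha,L^{-\alpha}]\subset\fh .
\]
The \emph{rank} of $L$ is the rank of $\Lambda$, which may be infinite. A root $\alpha$ is \emph{real} if $\bar\alpha\neq0$; this differs from the usage in Kac--Moody theory. If there is no real root, then $L_0=\fh$ acts nilpotently on every $L_n$. Finally, $L$ is \emph{weakly integrable} if
\[
\bigcap_{k\geq0}\ad(L^\alpha)^k(L)=0\qquad\text{for every real root }\alpha .
\]

\subsection{\it Results on simple graded Lie algebras}

We shall need the following known facts.

\begin{theorem}\label{known}
Let $L$ be a simple $\Z$-graded Lie algebra.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item If $L$ is finitely generated, then it has a real root.
\item Suppose that $L\neq L_0$ is finitely generated and has rank one. If $L$ has no free pair, then $\dim L_n\leq1$ for all $n$.
\item If $L$ is weakly integrable of rank $\geq2$, then it is finite-dimensional or a loop algebra. In particular it has finite growth.
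\end{enumerate}
\end{theorem}

Assertion (a) follows from \cite[Lemma 22]{Mathieu-jalg}, which is restated in \cite[Lemma 4.2]{AM}. Assertion (b) is \cite[Theorem 5.8]{AM}: up to a rescaling of the grading, $L$ is $\mathfrak{sl}(2)$, $\Der K[t]$ or $\Der K[t,t^{-1}]$. The free subalgebra obtained there in the other case is generated by a free pair, see \cite[Lemma 5.6]{AM}. Assertion (c) is \cite[Theorem 4]{Mathieu-inv}, in the form used in the proof of \cite[Corollary 6.6]{AM}.

\begin{lemma}\label{span}
If $L$ is a simple $\Z$-graded Lie algebra and $\Lambda'$ is a proper subgroup of $\Lambda$, then $\fh=\sum_{\alpha\notin\Lambda'}H_\alpha$.
\end{lemma}

\begin{proof}
The space $B=\oplus_{\alpha\notin\Lambda'}L^\alpha$ is nonzero, and it is stable under $L^\beta$ for $\beta\in\Lambda'$. Hence $B+[B,B]$ is a graded ideal \cite[Lemma 6]{Mathieu-jalg}, so it equals $L$. Now take the components of weight $0$.
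\end{proof}

\section{Free pairs in contragredient Lie algebras}\label{contragredient}

\subsection{\it The Lie algebra of a matrix of order two}

Let $A=(a_{ij})$ be a $2\times2$ matrix over $K$. An \emph{$A$-system} in a Lie algebra is a family $e_i,f_i,h_i$ $(i=1,2)$ such that
\[
[e_i,f_j]=\delta_{ij}h_i,\qquad [h_i,e_j]=a_{ij}e_j,\qquad h_i\neq0 .
\]
The Chevalley generators of the contragredient Lie algebra $\fg(A)$ give an example. Its subalgebra $\fn_+$ generated by $e_1,e_2$ is a quotient $\ff/\fr$ of the free Lie algebra $\ff$ on two letters. The ideal $\fr$ is homogeneous for the grading of $\ff$ by $\Z\alpha_1\oplus\Z\alpha_2$.

Suppose that $a_{ij}=\epsilon_ib_{ij}$, where $\epsilon_i\neq0$ and $(b_{ij})$ is symmetric. Put $(\alpha_i|\alpha_j)=b_{ij}$ and $2(\rho|\alpha_i)=b_{ii}$. We recall three facts.
\begin{enumerate}[leftmargin=*,label=\rm{(K\arabic*)}]
\item An element of $\fn_+$ which commutes with $f_1$ and $f_2$ is zero \cite[Lemma 1.5]{Kac-book}.
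\item For each root $\theta$ there are a nondegenerate pairing of $\fg(A)_\theta$ with $\fg(A)_{-\theta}$ and an element $h_\theta$ such that $[x,y]=(x|y)h_\theta$. The element $h_\theta$ acts on $\fg(A)_\theta$ as the scalar $(\theta|\theta)$ \cite[Theorem 2.2]{Kac-book}.
\item The ideal $\fr$ of $\ff$ is generated by the components $\fr_\eta$ such that $\eta\neq\alpha_1,\alpha_2$ and $(\eta|\eta)=2(\rho|\eta)$, see \cite{GK} and \cite[Proposition 9.11]{Kac-book}.
\end{enumerate}
These facts are stated for complex matrices. They hold over $K$ because the field generated by the entries embeds in $\mathbb C$.

\begin{lemma}\label{comparison}
Let $p\in\ff$ be homogeneous for the total degree. If $p(e_1,e_2)=0$ for some $A$-system, then $p\in\fr$.
\end{lemma}

\begin{proof}
The case of degree one is clear, since $c_1e_1+c_2e_2=0$ gives $c_ih_i=0$. In higher degree, the Leibniz rule provides $p_1,p_2\in\ff$, of degree one less than $p$, such that $[f_i,p(e_1,e_2)]=p_i(e_1,e_2)$ for every $A$-system. By induction $p_i\in\fr$. Thus the image of $p$ in $\fn_+$ commutes with $f_1$ and $f_2$, and (K1) applies.
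\end{proof}

\subsection{\it A criterion for the existence of a free pair}

Let $A_0$ be the matrix whose four entries are $2$. For this matrix $(\eta|\eta)-2(\rho|\eta)=2m(m-1)$, where $m$ is the height of $\eta$. Hence $\fr=0$ by (K3), a fact which goes back to \cite{Kac}. As in \cite[\S 5]{AM}, free pairs will come from $A_0$-systems.

\begin{lemma}\label{criterion}
Suppose that
\begin{equation}\label{generic}
a_{21}\neq0\qquad\text{and}\qquad 2a_{12}+ja_{11}\neq0\quad\text{for }j=0,1,\dots,19 .
\end{equation}
If a $\Z$-graded Lie algebra contains an $A$-system in which $e_1$ and $e_2$ are homogeneous of the same nonzero degree, then it has a free pair.
\end{lemma}

\begin{proof}
Since $a_{12}a_{21}\neq0$, we can take $b_{12}=1$, $b_{11}=u=a_{11}/a_{12}$ and $b_{22}=v=a_{22}/a_{21}$. For $\theta_k=k\alpha_1+2\alpha_2$ we have
\[
(\theta_k|\theta_k)=uk^2+4k+4v,\qquad
(\theta_k|\theta_k)-2(\rho|\theta_k)=uk^2+(4-u)k+2v .
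\]
Both are nonzero polynomials in $k$, so each has at most two zeros. In particular the second does not vanish at six consecutive integers $l+1,\dots,l+6$ of the interval $[1,20]$.

In $\fg(A)$ we have
\[
[f_1,(\ad e_1)^ke_2]=-\tfrac k2\bigl(2a_{12}+(k-1)a_{11}\bigr)(\ad e_1)^{k-1}e_2 .
\]
By \eqref{generic}, $\fr_{k\alpha_1+\alpha_2}=0$ for $k\leq20$. Thus (K3) gives $\fr_{\theta_k}=[e_1,\fr_{\theta_{k-1}}]$ for $l<k\leq l+6$, whence $\dim\fr_{\theta_k}\leq\dim\ff_{\theta_l}$. The brackets $[(\ad e_1)^ie_2,(\ad e_1)^je_2]$ with $0\leq i<j$ and $i+j=k$ form a basis of $\ff_{\theta_k}$, so $\dim\ff_{\theta_k}=\lceil k/2\rceil$. Therefore
\[
\dim\fg(A)_{\theta_k}\geq\lceil k/2\rceil-\lceil l/2\rceil\geq2
\qquad\text{for }k=l+4,\ l+5,\ l+6 .
\]
One of these three roots, say $\theta$, satisfies $(\theta|\theta)\neq0$.

By (K2), we can choose $x_1,x_2\in\fg(A)_\theta$ and $y_1,y_2\in\fg(A)_{-\theta}$ with $(x_i|y_j)=2\delta_{ij}/(\theta|\theta)$. They define an $A_0$-system. By Lemma \ref{comparison}, $q(x_1,x_2)\neq0$ for every nonzero homogeneous $q\in\ff$. Lift $x_i$ to $p_i\in\ff_\theta$. Then $q(p_1,p_2)\notin\fr$, so by the same lemma $q(p_1,p_2)$ does not vanish on the given $A$-system. Hence the values of $p_1$ and $p_2$ on this system form a free pair.
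\end{proof}

\section{Supports in the coadjoint module}\label{supports}

\noindent In this section and in the next two, $L$ is a simple $\Z$-graded Lie algebra which has a real root. In particular $\fh\neq0$.

\subsection{\it Comparison of supports}

The graded dual $L^\vee=\oplus_{\beta}(L^\beta)^*$ is a $\Lambda$-graded $L$-module. The orthogonal of a graded submodule is a graded ideal, so $L^\vee$ is generated by any nonzero weight vector.

The letters $F,F'$ will always denote nonzero finite-dimensional $\Lambda$-graded subspaces of $L^\vee$. Put
\[
\Ann F=\{x\in L\mid xF=0\},\qquad V(F)=L/\Ann F .
\]
The \emph{support} of $F$ is the set of weights of $V(F)$, that is
\[
\Sigma(F)=\{\beta\in\Lambda\mid L^\beta F\neq0\}.
\]
For a weight vector $\mu$ we define $\Sigma(\mu)$ in the same way. If $\lambda\in\fh^*\subset L^\vee$, then $\Sigma(\lambda)=\{\beta\mid\lambda(H_\beta)\neq0\}$. Hence
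\[
P=\{\beta\in\Lambda\mid H_\beta\neq0\}
\]
is the support of $\fh^*$. Note that $P=-P$.

\begin{lemma}\label{commensurable}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item Given $F$ and $F'$, there is a finite set $E\subset\Lambda$ such that $\Sigma(F')\subset\Sigma(F)+E$.
\item There is a finite set $E\subset\Lambda$ such that $P\subset\Sigma(\lambda)+E$ for all nonzero $\lambda\in\fh^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be a weight vector and let $y\in L^\gamma$. The identity $xy\mu=yx\mu+[x,y]\mu$ shows that
\[
\Sigma(y\mu)\subset\Sigma(\mu)\cup(\Sigma(\mu)-\gamma).
\]
So for each product $u\in U(L)$ of root vectors there is a finite set $E_u$, independent of $\mu$, such that $\Sigma(u\mu)\subset\Sigma(\mu)+E_u$.

If $0\neq\mu\in F$, then $F'$ lies in the span of finitely many vectors $u\mu$. This proves (a). Next, $\fh^*$ is a simple module over the weight zero subalgebra of $U(L)$. By Burnside's theorem, there are products $u_1,\dots,u_m$ of weight zero whose images span $\operatorname{End}(\fh^*)$. For any $\lambda\neq0$ the vectors $u_i\lambda$ span $\fh^*$, so (b) holds with $E=\cup_iE_{u_i}$.
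\end{proof}

\subsection{\it Finite supports}

The use of a cyclic vector of the coadjoint module to bound the growth of $L$ is due to Mathieu, see \cite{Mathieu-inv} and \cite[Lemma 5.7]{AM}. We only need its simplest instance.

\begin{lemma}\label{finite}
If $P$ is finite, then $L$ has finite growth.
\end{lemma}

\begin{proof}
Choose $0\neq\lambda\in\fh^*$, and filter $L^\vee=U(L)\lambda$ by the standard filtration of $U(L)$. The associated graded module $R$ is a quotient of the symmetric algebra of the finite-dimensional space $V(K\lambda)$. Thus $R$ is a finitely generated commutative $\Z$-graded algebra, and $\dim R_n=\dim L_{-n}$. By Gordan's lemma, $\oplus_{n\geq0}R_n$ is generated by $R_0$ and a finite number $s$ of elements of positive degree. Hence $\dim R_n\leq(n+1)^s\dim R_0$ for $n\geq0$. The negative degrees are treated in the same way.
\end{proof}

\section{Lie algebras with thick supports}\label{thick}

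\noindent Call a subset $X\subset\Lambda$ \emph{thin} if the number of its elements of degree $n$ is bounded independently of $n$, and \emph{thick} otherwise. If $X$ is thin and $E$ is finite, then $X+E$ is thin.

\subsection{\it Construction of $A$-systems}

The action of $\fh$ need not be semisimple. We get around this by passing to a subquotient, with the technique of local Lie algebras \cite{Kac}, cf. \cite[\S 5.1]{AM}.

\begin{lemma}\label{section}
Let $\fn$ be a subspace of $\fh$ containing $[\fh,\fh]$. To each root $\beta$ with $\bar\beta(\fn)=0$ and $H_\beta\not\subset\fn$ one can attach an element $h_\beta\in\fh\setminus\fn$ so that the following holds.

Let $\beta_1,\beta_2$ be two such roots, of the same nonzero degree, with $\pm(\beta_1-\beta_2)\notin\Delta$. If the matrix $a_{ij}=\bar\beta_j(h_{\beta_i})$ satisfies \eqref{generic}, then $L$ has a free pair.
\end{lemma}

\begin{proof}
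Choose $\fh$-submodules $M^\pm_\beta\subset L^{\pm\beta}$ with $[M^+_\beta,M^-_\beta]\not\subset\fn$ and with minimal total dimension. By Lie's theorem, $M^\pm_\beta$ has a submodule $N^\pm_\beta$ of codimension one, and $\fh$ acts on the quotient by $\pm\bar\beta$. By minimality, and because $\bar\beta(\fn)=0$, we have
\begin{equation}\label{local}
[N^\pm_\beta,M^\mp_\beta]\subset\fn,\qquad[\fn,M^\pm_\beta]\subset N^\pm_\beta .
\end{equation}
Take $e_\beta\in M^+_\beta\setminus N^+_\beta$ and $f_\beta\in M^-_\beta\setminus N^-_\beta$. Then $h_\beta=[e_\beta,f_\beta]$ is not in $\fn$.

Given $\beta_1,\beta_2$, put $M^\pm=M^\pm_{\beta_1}\oplus M^\pm_{\beta_2}$ and $N^\pm=N^\pm_{\beta_1}\oplus N^\pm_{\beta_2}$. Let $\fg^\pm$ be the subalgebra generated by $M^\pm$. For $i\neq j$ we have $[M^+_{\beta_i},M^-_{\beta_j}]=0$. Hence $[M^+,M^-]\subset\fh$, and $\fg=\fg^-\oplus\fh\oplus\fg^+$ is a graded subalgebra of $L$. By \eqref{local} and induction on the length of brackets, the space
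\[
I=U(\fg^-)N^-\oplus\fn\oplus U(\fg^+)N^+
\]
is stable under $\fh$, $M^+$ and $M^-$. So it is a graded ideal of $\fg$ with $I\cap\fh=\fn$. The images of $e_{\beta_i},f_{\beta_i},h_{\beta_i}$ form an $A$-system in $\fg/I$, and we apply Lemma \ref{criterion}.
\end{proof}

\subsection{\it The choice of two roots}

\begin{theorem}\label{thm-thick}
If $P$ is thick, then $L$ has a free pair.
\end{theorem}

\begin{proof}
Call a subset $X\subset P$ \emph{scattered} if its elements have the same degree and no difference of two distinct elements is a root. There are finitely many roots of degree zero, so $P$ has arbitrarily large scattered subsets. The map $\beta\mapsto\bar\beta$ is injective on a scattered set $X$. Let $\langle X\rangle\subset\fh^*$ be the affine span of its image.

Let $d$ be the least integer for which there are arbitrarily large scattered sets with $\dim\langle X\rangle\leq d$. Then $d\geq1$, and there is an integer $s$ such that
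\begin{equation}\label{small}
|X|<s\quad\text{for every scattered set $X$ with }\dim\langle X\rangle<d .
\end{equation}
Let $E$ be as in Lemma \ref{commensurable}(b). Fix an integer $N$ which exceeds both $40s+1$ and the number of roots of degree zero. Choose a scattered set $X$ with $\dim\langle X\rangle=d$ and $|X|\geq N|E|$.

Let $\lambda$ be the difference of two distinct points of $\langle X\rangle$. Since $X\subset\Sigma(\lambda)+E$, there are $\varepsilon\in E$ and a set $Y\subset\Sigma(\lambda)$ with $|Y|=N$ and $Y+\varepsilon\subset X$. The set $Y$ is scattered, and its common degree is nonzero by the choice of $N$. By \eqref{small}, $\langle Y\rangle=\langle X\rangle-\bar\varepsilon$. Put
\[
\fn=\{h\in\fh\mid\bar\beta(h)=0\text{ for all }\beta\in Y\}.
\]
As $\lambda$ is also a difference of points of $\langle Y\rangle$, we have $\lambda(\fn)=0$. On the other hand $\lambda(H_\beta)\neq0$ for $\beta\in Y$. So Lemma \ref{section} provides an element $h_\beta\notin\fn$ for each $\beta\in Y$.

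For $\beta,\gamma\in Y$, say that $\gamma$ is \emph{bad for} $\beta$ if $2\bar\gamma(h_\beta)+j\bar\beta(h_\beta)=0$ for some $j\in\{0,\dots,19\}$. Evaluation at $h_\beta$ is a nonzero affine function on $\langle Y\rangle$. If it is constant, then no element is bad for $\beta$. Otherwise, by \eqref{small}, it takes each value on fewer than $s$ elements of $Y$. In both cases fewer than $20s$ elements are bad for $\beta$. Since $20sN<\binom N2$, there are two distinct elements of $Y$ neither of which is bad for the other. Their matrix satisfies \eqref{generic}, so $L$ has a free pair by Lemma \ref{section}.
\end{proof}

\section{Lie algebras with thin supports}\label{thin}

\noindent In this section we assume that $L$ has rank $\geq2$ and that $P$ is thin. By Lemma \ref{commensurable}(a), all the supports $\Sigma(F)$ are thin.

\subsection{\it Finite-dimensional submodules}

For $0\neq\alpha\in\Lambda$, let $\fs_\alpha$ be the subalgebra generated by $\fh$, $L^\alpha$ and $L^{-\alpha}$. Let $\mathcal F_\alpha$ be the set of all nonzero finite-dimensional $\Lambda$-graded $\fs_\alpha$-submodules of $L^\vee$. If $\deg\alpha=0$, then every nonzero $L_n^*$ belongs to $\mathcal F_\alpha$.

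An \emph{$\alpha$-string} of a set $\Sigma\subset\Lambda$ is a maximal subset of the form $\{\beta+j\alpha\mid j\in J\}$, where $J$ is an interval of $\Z$. If $F\in\mathcal F_\alpha$, then $\Ann F$ is stable under $\ad\fs_\alpha$, so $V(F)$ is an $\fs_\alpha$-module. The weight spaces along any $\alpha$-string of $\Sigma(F)$ span a submodule, and $V(F)$ is the direct sum of these submodules.

\begin{lemma}\label{exists}
Let $\deg\alpha>0$. If $P$ meets infinitely many cosets of $\Z\alpha$, then $\mathcal F_\alpha$ is not empty.
\end{lemma}

\begin{proof}
Since $P=-P$, infinitely many cosets $C$ contain an element of $P$ of nonnegative degree. We discard two kinds of them. The first kind contains an element of $\Delta\cup-\Delta$ with degree in $[-\deg\alpha,-1]$; there are finitely many of these. In a coset of the second kind, every $\beta\in P\cap C$ of nonnegative degree satisfies $\beta+\alpha\in P$ or $\beta+2\alpha\in P$. Then $P\cap C$ meets every interval of $2\deg\alpha$ consecutive degrees which are large enough. As $P$ is thin, these cosets are also finite in number. Any remaining coset contains an element $\beta$ such that
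\[
\beta\in P,\qquad\beta+\alpha,\ \beta+2\alpha\notin P,\qquad
\pm(\beta-k\alpha)\notin\Delta\ \text{ for some }k\geq1 .
\]

Take $x\in L^{\beta+\alpha}$, $y\in L^{-\beta-\alpha}$, $e\in L^\alpha$ and $f\in L^{-\alpha}$. Writing the adjoint action by juxtaposition, we have
\[
fe[x,y]=[fex,y]+[ex,fy]+[fx,ey]+[x,fey].
\]
The brackets $[x,y]$, $[fex,y]$ and $[x,fey]$ lie in $H_{\beta+\alpha}=0$, and $[ex,fy]$ lies in $H_{\beta+2\alpha}=0$. Hence $[fx,ey]=0$. Since $H_\beta\neq0$, it follows that
\[
[L^{-\alpha},L^{\beta+\alpha}]\neq L^\beta\qquad\text{or}\qquad
[L^{\alpha},L^{-\beta-\alpha}]\neq L^{-\beta}.
\]

In the first case, let $F_0\neq0$ be the orthogonal of $[L^{-\alpha},L^{\beta+\alpha}]$ in $(L^\beta)^*$. It is stable under $\fh$ and killed by $L^{-\alpha}$. Therefore $F=\sum_{j\geq0}(L^\alpha)^jF_0$ is an $\fs_\alpha$-module. Moreover $(L^\alpha)^kF_0\subset(L^{\beta-k\alpha})^*=0$, so $F\in\mathcal F_\alpha$. In the second case the same construction applies to $-\alpha$ and $-\beta$.
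\end{proof}

\subsection{\it Infinite directions of the support}

\begin{lemma}\label{direction}
Let $\delta\in\Lambda$ have positive degree. Suppose that one of the following conditions holds.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item The set $P$ is infinite and meets only finitely many cosets of $\Z\delta$.
\item We have $\beta+\N\delta\subset P+E$ for some $\beta\in\Lambda$ and some finite set $E\subset\Lambda$.
\end{enumerate}
Then $\bar\delta=0$.
\end{lemma}

\begin{proof}
Since the rank is at least two, $\Lambda\cap\Q\delta$ is a proper subgroup of $\Lambda$. By Lemma \ref{span}, it suffices to prove that $\bar\delta(H_\alpha)=0$ for every $\alpha\notin\Q\delta$. We may assume that $\deg\alpha\geq0$.

In both cases, some coset of $\Z\delta$ contains infinitely many elements of $P$, and these are distinct modulo $\Z\alpha$. Hence there exists $F\in\mathcal F_\alpha$; for $\deg\alpha>0$ this is Lemma \ref{exists}. Put $\Sigma=\Sigma(F)$. We claim that there are $\gamma\in\Lambda$ and $m\geq1$ such that
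\begin{equation}\label{short}
\begin{gathered}
\text{for infinitely many $k\in\Z$, the element $\gamma+k\delta$ lies in}\\
\text{an $\alpha$-string of $\Sigma$ with at most $m$ elements.}
\end{gathered}
\end{equation}

In case (a), Lemma \ref{commensurable} shows that $\Sigma$ is infinite and meets a finite number $m$ of cosets of $\Z\delta$. An $\alpha$-string meets each of them at most once, so the claim holds.

In case (b), the same lemma allows us to change $E$ so that $\beta+\N\delta\subset\Sigma+E$. Hence there is $\gamma\in\beta-E$ with the following property: for infinitely many integers $R>0$, at least $R/|E|$ integers $k\in[1,R]$ satisfy $\gamma+k\delta\in\Sigma$. Let $c$ bound the number of elements of $\Sigma$ of any given degree, and take $m>c|E|\deg\delta$. Suppose that only a finite number $k_0$ of integers $k$ are as in \eqref{short}. Every other $k$ with $\gamma+k\delta\in\Sigma$ gives $m$ elements $\gamma+k\delta+j\alpha$ of $\Sigma$ with $|j|\leq m$. All these elements are distinct, because $\alpha$ and $\delta$ are linearly independent. Counting them degree by degree, we get
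\[
m\bigl(R/|E|-k_0\bigr)\leq c\,(R\deg\delta+2m\deg\alpha+1).
\]
This fails for large $R$, and the claim is proved.

Now let $h\in H_\alpha$. Since $h\in[\fs_\alpha,\fs_\alpha]$, its trace vanishes on the submodule of $V(F)$ attached to a finite string. Its only eigenvalue on the weight space of weight $\gamma+k\delta+j\alpha$ is $(\bar\gamma+k\bar\delta+j\bar\alpha)(h)$. So for each $k$ as in \eqref{short} we have
\[
\bar\gamma(h)+k\bar\delta(h)=r_k\,\bar\alpha(h)\qquad\text{with }r_k\in\Q,\quad|r_k|\leq m .
\]
Suppose that $\bar\delta(h)\neq0$. Subtracting two of these equations gives $\bar\alpha(h)\neq0$ and
\[
\frac{\bar\delta(h)}{\bar\alpha(h)}=\frac{r_k-r_{k'}}{k-k'} .
\]
The left side is then a fixed nonzero rational number, while the right side can be made arbitrarily small. This contradiction shows that $\bar\delta(h)=0$.
\end{proof}

\subsection{\it Weak integrability}

\begin{theorem}\label{thm-thin}
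If $L$ has rank $\geq2$ and $P$ is thin and infinite, then $L$ is weakly integrable.
\end{theorem}

\begin{proof}
Let $\alpha$ be a real root, and let $M$ be the sum of all $F\in\mathcal F_\alpha$. We first show that $M=L^\vee$. This is clear if $\deg\alpha=0$. Otherwise let $\delta=\pm\alpha$ have positive degree. Since $\bar\delta\neq0$, both conditions of Lemma \ref{direction} fail.

As (a) fails, Lemma \ref{exists} gives $M\neq0$. Let $F\in\mathcal F_\alpha$. We have $\Sigma(F)\subset P+E$ for a finite set $E$. As (b) fails and $P=-P$, all the $\alpha$-strings of $\Sigma(F)$ are finite. Thus $V(F)$ is a sum of finite-dimensional $\Lambda$-graded $\fs_\alpha$-modules. The same holds for $V(F)\otimes F$ and for its quotient $LF\subset L^\vee$, so $LF\subset M$. Hence $M$ is a nonzero graded $L$-submodule, and $M=L^\vee$.

Therefore each $L_n^*$ lies in some $F\in\mathcal F_\alpha$. Since $F$ has finitely many weights, it is killed by $(L^\alpha)^k$ for large $k$. By duality, the graded space $\ad(L^\alpha)^k(L)$ is then zero in degree $n$. So $\cap_k\ad(L^\alpha)^k(L)=0$.
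\end{proof}

\section{Proof of the Main Result}

\subsection{\it Lie algebras of rank one}

We first remove the hypothesis of finite generation from Theorem \ref{known}(b). It is remarked in \cite[\S 5.7]{AM} that this extension is implicit in \cite{Mathieu-inv}; here is a short deduction.

\begin{lemma}\label{rankone}
Let $L\neq L_0$ be a simple $\Z$-graded Lie algebra of rank one which has a real root. If $L$ has no free pair, then $\dim L_n\leq1$ for all $n$.
\end{lemma}

\begin{proof}
The degree is injective on $\Lambda$. So $L_0=\fh$, and there is a nonzero $\omega\in\fh^*$ such that $L_n=L^{(n\omega,n)}$ for all $n$. By Lemma \ref{span}, for large $k$ we have $L_0=\sum_{j=1}^k[L_j,L_{-j}]$. Let $L(k)$ be the subalgebra generated by the $L_j$ with $|j|\leq k$. Let $I(k)$ be its largest graded ideal on which $\omega\in L^\vee$ vanishes.

A graded ideal of $L(k)$ not contained in $I(k)$ contains some $h\in L_0$ with $\omega(h)\neq0$. Since $\ad h$ is invertible on $L_j$ for $j\neq0$, this ideal is $L(k)$. Thus $L(k)/I(k)$ is a finitely generated simple $\Z$-graded Lie algebra. It is generated by elements of nonzero degree, it has rank one, and it has no free pair. By Theorem \ref{known}(b), its components have dimension at most one.

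For $k\geq|n|$, the space $I(k)\cap L_n$ is the orthogonal of $U(L(k))\omega$ in $L_n$. Since $U(L)\omega=L^\vee$, it is zero for large $k$. Then $L_n$ embeds in $L(k)/I(k)$, so $\dim L_n\leq1$.
\end{proof}

\subsection{\it The alternative}

\begin{mtheorem}
Let $L$ be a simple $\Z$-graded Lie algebra which is finitely generated, or in which $\ad x$ is not locally nilpotent for some $x\in L_0$. Then $L$ has finite growth or $L$ has a free pair.
\end{mtheorem}

\begin{proof}
Under either hypothesis $L$ has a real root; for the first one this is Theorem \ref{known}(a). Assume that $L$ has no free pair. We may suppose that $L\neq L_0$. If $L$ has rank one, it has finite growth by Lemma \ref{rankone}.

Let the rank be at least two. By Theorem \ref{thm-thick}, $P$ is thin. If $P$ is finite, then $L$ has finite growth by Lemma \ref{finite}. If $P$ is infinite, then $L$ is weakly integrable by Theorem \ref{thm-thin}, and it has finite growth by Theorem \ref{known}(c).
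\end{proof}

\subsection{\it Consequences}

Recall that $L$ is \emph{amenable} if, for every finite-dimensional subspace $S\subset L$ and every $\epsilon>0$, there is a finite-dimensional subspace $T\subset U(L)$ with $\dim(T+ST)<(1+\epsilon)\dim T$. This is one of the equivalent definitions given in \cite{Bartholdi}.

\begin{cor}\label{equivalences}
For $L$ as in Theorem \ref{main}, the following conditions are equivalent. If they hold, then $L$ is one of the Lie algebras of Theorem \ref{list}.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item $L$ has finite growth.
\item $L$ contains no nonabelian free Lie algebra.
\item $\dim L_n$ grows subexponentially in $|n|$.
\item $L$ satisfies a nontrivial Lie polynomial identity.
\item $U(L)$ is an Ore domain.
\item $L$ is amenable.
\end{enumerate}
\end{cor}

\begin{proof}
If (a) fails, then $L$ has a free pair $x,y$, so (b), (c) and (d) fail. Since $U(L)$ is a free module over the free associative algebra $K\langle x,y\rangle$, we have $xU(L)\cap yU(L)=0$. This excludes (e). It also gives $\dim(xT+yT)=2\dim T$ for every finite-dimensional $T\subset U(L)$, which excludes (f).

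Assume (a). Then (c) is clear. Every finitely generated subalgebra of $L$ has polynomial growth with respect to word length. This gives (b), and also (f) by \cite{Bartholdi}. By \cite{Smith}, the finitely generated subalgebras of $U(L)$ have subexponential growth. In a domain, two nonzero elements without a nonzero common right multiple generate a subalgebra of exponential growth, and likewise on the left. So (e) holds. Finally, by Theorem \ref{list}, $L$ embeds in $\fg\otimes K[t,t^{-1}]$ with $\dim\fg<\infty$, or in a Lie algebra of vector fields in finitely many variables. These Lie algebras satisfy nontrivial identities, see \cite{Razmyslov}, whence (d).
\end{proof}

\begin{remark}
Chen, Liu and Yang consider complex Lie superalgebras which contain $\Der\mathbb C[t,t^{-1}]$ and are $\Z$-graded by the eigenvalues of $t\frac{d}{dt}$. They prove that polynomial growth forces the dimensions of the components to be bounded \cite[Theorem 1.3]{CLY}, and they ask for the weakest growth condition with this effect \cite[Further question 1]{CLY}. For simple Lie algebras, with no odd part, Theorem \ref{main} applies with $x=t\frac{d}{dt}$. Together with their result, it shows that the dimensions are bounded if and only if there is no nonabelian free subalgebra.
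\end{remark}

\begin{remark}
The only simple $\Z$-graded Lie algebras not covered by Theorem \ref{main} are those without real roots. They are not finitely generated, by Theorem \ref{known}(a), so they do not concern Question \ref{question}. We do not know whether they always contain a nonabelian free Lie algebra.
\end{remark}

\end{document}
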